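\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\San}{\mathcal{S}}
\newcommand{\inter}[1]{\operatorname{int}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Holmes-Thompson Santal\'o point: a short proof]
{A short proof of the Santal\'o point theorems for the Holmes-Thompson boundary area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the theorems of Balacheff, Solanes and Tzanev on the
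existence, uniqueness and characterization of the Santal\'o point for the
Holmes-Thompson boundary area. In slope-intercept coordinates, translating a convex
body shears the set of lines that meet its polar. This yields an exact formula for
the area of the polar of a translate, and one differentiation gives the dual
Santal\'o point.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

A convex body $K\subset\R^n$ has exactly one interior point $x$ for which the polar
body $(K-x)^\circ$ has least volume. Santal\'o \cite{San49} proved this, and showed
that this point is the origin exactly when the centroid of $K^\circ$ is. For
$0\in\inter K$, his criterion follows by differentiating the classical identity
(see for instance \cite{MW98})
\begin{equation}\label{eq:volume}
  \operatorname{vol}\big((K-x)^\circ\big)=\int_{K^\circ}\frac{dp}{(1-\ip px)^{n+1}} .
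\end{equation}

Balacheff, Solanes and Tzanev \cite{BST22} developed the corresponding theory with
boundary area in place of volume. Here we reprove their three main theorems, the
main tool being a counterpart of \eqref{eq:volume}.

Throughout, $V$ is a real vector space of dimension $n\geq2$, and $B\subset V$ is a
convex body with $0\in\inter B$. It is the unit ball of a possibly asymmetric norm,
whose Holmes-Thompson area we write $\area_B$. A star denotes the dual body in
$V^*$. A continuous function on $\inter K$ is \emph{proper} if it tends to $+\infty$
at $\partial K$. The first two statements are \cite[Theorems 1.1 and 1.2]{BST22}.

\begin{theorem}\label{th:C1}
If $\partial B$ is of class $C^1$, then for every convex body $K\subset V$ the function
\[
  x\in\inter K\mapsto\area_{B^*}(\partial(K-x)^*)
\]
is strictly convex and proper. Hence it has exactly one minimizer $\San_B(K)$.
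\end{theorem}

\begin{theorem}\label{th:KB}
With no regularity assumption on $B$, the function
$x\in\inter B\mapsto\area_{B-x}(\partial(B-x))$ has exactly one minimizer.
\end{theorem}

The third statement concerns \emph{Minkowski} spaces, those in which $\partial B$ is
smooth with positive curvature. For $y\in\partial B$, let $T_y\subset V$ be the
tangent hyperplane and $N_y\subset V$ the affine normal line. Write
$\pi_y\colon V^*\to N_y^\perp$ for the projection along $T_y^\perp$. A smooth
positive measure $\mu$ on $\partial B$ gives a Lebesgue measure on each $T_y$, and so
a dual one on $T_y^*$. The restriction isomorphism $N_y^\perp\to T_y^*$ turns the
latter into a measure $\nu_y$ on $N_y^\perp$.

\begin{definition}[\cite{BST22}]\label{def:C}
For a convex body $K$ with $0\in\inter K$, set
\[
  \CC_B(K^*)=\int_{\partial B}\int_{\pi_y(K^*)}q\,d\nu_y(q)\,d\mu(y)\in V^* .
\]
\end{definition}

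Multiplying $\mu$ by a function divides $\nu_y$ by the same function, so the choice of
$\mu$ is immaterial. Let $\eps_k$ be the volume of the Euclidean unit $k$-ball. The
next statement is \cite[Theorem 1.4]{BST22}.

\begin{theorem}\label{th:variation}
Let $K$ be a convex body in a Minkowski space with unit ball $B$, and let
$0\in\inter K$. For all $v\in V$,
\[
  \left.\frac{d}{dt}\right|_{t=0}\area_{B^*}(\partial(K-tv)^*)
  =\frac{n+1}{\eps_{n-1}}\,\ip{\CC_B(K^*)}{v}.
\]
Consequently $\San_B(K)=0$ if and only if $\CC_B(K^*)=0$.
\end{theorem}

Most of the simplification is in this last theorem. Fix a scalar product, and let
$P_u$ be the orthogonal projection onto $u^\perp$. Let $\rho$ be the reciprocal Gauss
curvature of $\partial B$, seen as a function of the outer unit normal and extended
to be homogeneous of degree $-(n+1)$. We show that
\begin{equation}\label{eq:main}
  \area_{B^*}(\partial(K-x)^*)=\frac1{\eps_{n-1}}\int_{\Sph}\int_{P_uK^\circ}
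  \rho\big(u+\ip ux\,q-\ip qx\,u\big)\,dq\,du .
\end{equation}
As in \eqref{eq:volume}, the domain of integration does not depend on $x$. The first
variation is then immediate, and the affine normal appears because it is parallel to
$\nabla\rho$. The formula also shows that the function is $C^\infty$ even when $K$ is
not smooth.

The only earlier proof known to us is that of \cite{BST22}, and we keep two of its
ideas. The first is to obtain convexity from the support functions of sections, with
cylinders as the equality case (Lemma \ref{lem:convex}). The second is to follow the
lines meeting $K^*$ as $K$ is translated. In \cite{BST22} the lines carry a
symplectic volume form, which is pulled back to the frame bundle of $\partial B$,
factored into $2$-forms and differentiated along a flow. We replace these steps by a
translation in an ordinary integral. For properness, the volume of a cone replaces an
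isoperimetric inequality resting on theorems of Minkowski, Petty and Reisner. For
$K=B$, the choice of one regular boundary point replaces a Jacobian estimate for
surface area measures. No result of \cite{BST22} is assumed. We do not revisit its
complementary results, such as the finer criteria for strict convexity.

The ingredients of \eqref{eq:main} are classical. The measure $\rho(u)\,dq\,du$ is a
Crofton measure for the Holmes-Thompson area \cite{SW97,AF98}. Slope-intercept
coordinates and projective changes of variables are standard in the study of the
X-ray transform \cite{John38,GGG03}, and the projective map of Lemma \ref{lem:shear}
is the one behind \eqref{eq:volume}. In the related setting of Funk geometry, Arya
and Mount \cite{AM26} used this map to give a non-symplectic proof of a duality
theorem of Faifman \cite{Fai20}.

Section \ref{sec:background} fixes notation and recalls the duality formula. Theorems
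\ref{th:C1} and \ref{th:KB} are proved in section \ref{sec:convex}. Section
\ref{sec:normal} expresses $\CC_B(K^*)$ in terms of $\rho$, section \ref{sec:lines}
establishes \eqref{eq:main}, and section \ref{sec:variation} deduces Theorem
\ref{th:variation}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the Holmes-Thompson area}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%

From now on $V=V^*=\R^n$, so that dual bodies are polar bodies. We write $|u|$ for
the length of a vector and $|A|_{n-1}$ for the $(n-1)$-dimensional measure of a set.
Integrals over hyperplanes, spheres and boundaries use the Euclidean measure. A
boundary point $y$ of a convex body $A$ is \emph{regular} if $A$ has only one outer
unit normal there, denoted $u_A(y)$. We use three textbook facts \cite{Sch14,Tho96}.

\begin{enumerate}
\item[(a)] Almost every point of $\partial A$ is regular, and $u_A$ is continuous on
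the set of regular points. Nonempty relatively open subsets of $\partial A$ have
positive measure.
\item[(b)] If $0\in\inter A$, the polar of $A\cap u^\perp$ within $u^\perp$ is
$P_uA^\circ$.
\item[(c)] Cauchy's projection formula:
$|P_uA|_{n-1}=\frac12\int_{\partial A}|\ip u{u_A(y)}|\,dy$ for $u\in\Sph$.
\end{enumerate}

For $0\in\inter K$, the Holmes-Thompson area of $\partial B$ in the norm with unit
ball $K$ is by definition
\[
  \area_K(\partial B)=\frac1{\eps_{n-1}}\int_{\partial B}
  \big|(K\cap u_B(y)^\perp)^\circ\big|_{n-1}\,dy ,
\]
the polar being taken within $u_B(y)^\perp$. By (b) and (c),
\[
  \area_K(\partial B)=\frac1{2\eps_{n-1}}\int_{\partial B}\int_{\partial K^\circ}
  |\ip{u_B(y)}{u_{K^\circ}(p)}|\,dp\,dy .
\]
The right side is symmetric in $B$ and $K^\circ$. This is the usual proof of the
duality $\area_K(\partial B)=\area_{B^\circ}(\partial K^\circ)$ of Holmes and
Thompson \cite{HT79}.

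Now let $K$ be any convex body. For $x\in\inter K$ put
$F(x)=\eps_{n-1}\area_{B^\circ}(\partial(K-x)^\circ)$. By duality,
\begin{equation}\label{eq:F}
  F(x)=\eps_{n-1}\area_{K-x}(\partial B)=\int_{\partial B}f(u_B(y),x)\,dy,
  \qquad f(u,x)=|P_u(K-x)^\circ|_{n-1}.
\end{equation}
By (c), $f(u,x)$ is continuous in $u$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strict convexity and properness}\label{sec:convex}
%%%%%%%%%%%%%%%%%%%%%%%%

Since $\area_{B-x}(\partial(B-x))=\area_{B-x}(\partial B)$, Theorems \ref{th:C1} and
\ref{th:KB} both follow from the next statement.

\begin{theorem}\label{th:convex}
The function $F$ is convex and proper on $\inter K$. It is strictly convex if
\textup{(i)} $\partial B$ is of class $C^1$, or \textup{(ii)} $K=B$.
\end{theorem}

\subsection{Proof of the strict convexity}

For distinct $x_0,x_1\in\inter K$ and $t\in[0,1]$, write $v=x_1-x_0$ and $x_t=x_0+tv$.

\begin{lemma}\label{lem:convex}
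For each $u\in\Sph$ the function $t\mapsto f(u,x_t)$ is convex. If it is affine, then
the section $C_t=(K-x_t)\cap u^\perp$ does not depend on $t$, and $\ip uv\neq0$.
\end{lemma}

\begin{proof}
Let $h_t>0$ be the support function of $C_t$ on the unit sphere of $u^\perp$. By (b)
and polar coordinates,
\[
  f(u,x_t)=\frac1{n-1}\int_{\Sph\cap u^\perp}h_t^{1-n}.
\]
As $K$ is convex, $C_t\supset(1-t)C_0+tC_1$. Therefore
\[
  h_t^{1-n}\leq\big((1-t)h_0+th_1\big)^{1-n}\leq(1-t)h_0^{1-n}+t\,h_1^{1-n}.
\]
Integrating gives convexity, because the segment is arbitrary. In the affine case both
inequalities are equalities everywhere, the functions being continuous. For $0<t<1$
this forces $h_0=h_1=h_t$, so the sections coincide. Finally, $v\in u^\perp$ would give
$C_1=C_0-v\neq C_0$.
\end{proof}

Thus $F$ is convex, and in particular continuous. If it is not strictly convex, it is
affine on some segment $[x_0,x_1]$. The continuous nonnegative function
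\[
  \delta(u)=f(u,x_0)+f(u,x_1)-2f(u,x_{1/2})
\]
then satisfies $\int_{\partial B}\delta(u_B(y))\,dy=0$. By (a), $\delta(u_B(y))=0$ at
\emph{every} regular point $y$. So the convex function $t\mapsto f(u_B(y),x_t)$ is
affine, and the lemma shows that no regular point of $\partial B$ has its normal
orthogonal to $v$. In each case we exhibit such a point.

(i) All points of $\partial B$ are regular, and every unit vector is the normal at
one of them.

(ii) Let $u$ be the normal at any regular point, and let $C$ be the common section
given by the lemma. The open slab $\bigcup_{0<t<1}(x_t+u^\perp)$ meets
$\partial K=\partial B$, so by (a) it contains a regular point $z$. Write $z=x_t+c$
with $0<t<1$ and $c\in C$. The segment $[x_0+c,x_1+c]$ lies in $B$ and has $z$ in its
relative interior. Hence $\ip{u_B(z)}v=0$. \qed

\subsection{Proof of the properness}

Let $D$ be the diameter of $K$, let $d$ be the distance from $x\in\inter K$ to
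$\partial K$, and put $L=(K-x)^\circ$. Then $L$ contains the ball of radius $1/D$
about the origin. It also contains a point $p$ with $|p|=1/d$, since $K$ has a
supporting hyperplane at distance $d$ from $x$. For a unit vector $u\perp p$, the set
$P_uL$ therefore contains a cone of height $1/d$ over an $(n-2)$-ball of radius $1/D$.
If $B$ contains a ball of radius $r$, we get
\[
  F(x)=\int_{\partial L}|P_{u_L(z)}B|_{n-1}\,dz
  \geq\eps_{n-1}r^{n-1}|\partial L|_{n-1}
  \geq\eps_{n-1}r^{n-1}|P_uL|_{n-1}
  \geq\frac{\eps_{n-1}\eps_{n-2}\,r^{n-1}}{(n-1)D^{n-2}}\cdot\frac1d ,
\]
which tends to infinity as $d\to0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine normal}\label{sec:normal}
%%%%%%%%%%%%%%%%%%%%%%%%

In the remaining sections $\partial B$ is smooth with positive Gauss curvature
$\kappa$, and $0\in\inter K$. The Gauss map $u_B$ is a diffeomorphism, and we define a
smooth function $\rho>0$ on $\R^n\setminus\{0\}$ by
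\[
  \rho(\lambda\,u_B(y))=\lambda^{-n-1}\kappa(y)^{-1},\qquad\lambda>0,\ y\in\partial B.
\]
The change of variables $u=u_B(y)$ and Euler's relation give
\begin{equation}\label{eq:euler}
  dy=\rho(u)\,du,\qquad\ip{\nabla\rho(u)}u=-(n+1)\rho(u).
\end{equation}

We recall the definition of $N_y$ from \cite[Chapter II, Section 3]{NS94}. Given a
field $\Xi$ transverse to $\partial B$, define a bilinear form $g$ by requiring that
$\partial_XY-g(X,Y)\,\Xi$ be tangent for all tangent fields $X,Y$. Up to sign, exactly
one $\Xi$ has the following two properties: its derivatives are tangent to
$\partial B$, and the volume density of $g$ is $|\det(\Xi,\cdot,\dots,\cdot)|$. This
field spans $N_y$. The following description of it is classical, and we include the
verification.

\begin{lemma}\label{lem:normal}
The line $N_y$ is spanned by $\nabla\rho(u_B(y))$.
\end{lemma}

\begin{proof}
The function $\phi=\rho^{-1/(n+1)}$ is homogeneous of degree one, and $\nabla\phi$ is
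a nonzero multiple of $\nabla\rho$. Put $\Xi(y)=-\nabla\phi(u)$, where $u=u_B(y)$.
Euler's relation gives $\ip\Xi u=-\phi(u)$, so $\Xi$ is transverse. The symmetric
matrix $\operatorname{Hess}\phi(u)$ annihilates $u$, so it takes values in $u^\perp$
and the derivatives of $\Xi$ are tangent. Moreover $g=\mathrm{II}/\phi$, where
$\mathrm{II}$ is the positive definite second fundamental form. As
$\kappa=\phi^{n+1}$, an orthonormal basis $(e_i)$ of $u^\perp$ satisfies
\[
  \det\big(g(e_i,e_j)\big)^{1/2}=(\kappa\,\phi^{1-n})^{1/2}=\phi
  =|\det(\Xi,e_1,\dots,e_{n-1})|. \qedhere
\]
\end{proof}

So $\pi_y$ is the projection onto $\nabla\rho(u)^\perp$ along $u=u_B(y)$. By
\eqref{eq:euler},
\[
  \pi_y(q)=q+\frac{\ip{\nabla\rho(u)}q}{(n+1)\rho(u)}\,u .
\]
In Definition \ref{def:C}, take for $\mu$ the Euclidean area. The restriction
isomorphism $N_y^\perp\to T_y^*=u^\perp$ is $P_u$, and its inverse is
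$\pi_y|_{u^\perp}$. This inverse sends Lebesgue measure to $\nu_y$, and $P_uK^\circ$
to $\pi_y(K^\circ)$. Hence
\begin{equation}\label{eq:C}
  (n+1)\,\CC_B(K^*)=\int_{\Sph}\int_{P_uK^\circ}
  \Big((n+1)\rho(u)\,q+\ip{\nabla\rho(u)}q\,u\Big)\,dq\,du .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measure of lines in terms of slopes and intercepts}\label{sec:lines}
%%%%%%%%%%%%%%%%%%%%%%%%

Fix $x\in\inter K$, so that $\ip px<1$ for all $p\in K^\circ$. For $a,b\in\R^n$ set
\[
  W_x(a,b)=b+\ip bx\,a-\ip ax\,b .
\]
Formula \eqref{eq:main} is contained in the following statement.

\begin{proposition}\label{prop:main}
We have $W_x(q,u)\neq0$ whenever $u\in\Sph$ and $q\in P_uK^\circ$, and
\[
  F(x)=\int_{\Sph}\int_{P_uK^\circ}\rho(W_x(q,u))\,dq\,du .
\]
\end{proposition}

\subsection{Two lemmas}

Choose a unit vector $e$ with $x\in\R e$, and let $Y=\{b:\ip be=\pm1\}$, a union of two
hyperplanes. An oriented line not parallel to $e^\perp$ can be written uniquely as
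$a+\R b$, with intercept $a\in e^\perp$ and slope $b\in Y$.

\begin{lemma}\label{lem:chart}
Let $G\geq0$ be a Borel function on $\R^n\times(\R^n\setminus\{0\})$ such that
$G(a+sb,\lambda b)=\lambda^{-n-1}G(a,b)$ for all $s\in\R$ and $\lambda>0$. Then
\[
  \int_{\Sph}\int_{u^\perp}G(q,u)\,dq\,du=\int_{e^\perp}\int_YG(a,b)\,db\,da .
\]
\end{lemma}

\begin{proof}
Substitute $u=b/|b|$ and $q=P_ua$. The radial projection $Y\to\Sph\setminus e^\perp$
has Jacobian $|b|^{-n}$. The linear map $P_u\colon e^\perp\to u^\perp$ has Jacobian
$|\ip ue|=|b|^{-1}$. These factors cancel the one in $G(q,u)=|b|^{n+1}G(a,b)$.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $a\perp x$ and $b'=b+\ip bx\,a$. The line $a+\R b$ meets $K^\circ$ if and only if
the line $a+\R b'$ meets $(K-x)^\circ$.
\end{lemma}

\begin{proof}
Suppose that $p=a+sb\in K^\circ$, and put $\lambda=1-\ip px=1-s\ip bx>0$. Since
$\ip p{z-x}\leq\lambda$ for all $z\in K$, the body $(K-x)^\circ$ contains the point
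\[
  \frac p\lambda=a+\frac s\lambda\,b' .
\]
For the converse, apply this to $K-x$, $-x$ and $b'$ in place of $K$, $x$ and $b$,
noting that $b'-\ip{b'}x\,a=b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

For $z\in\inter K$, let $\chi_z(a,b)$ be $1$ if the line $a+\R b$ meets $(K-z)^\circ$,
and $0$ otherwise. Note that
\begin{equation}\label{eq:W}
  W_x(a+sb,\lambda b)=\lambda W_x(a,b),\qquad\ip{W_x(a,b)}x=\ip bx .
\end{equation}
Suppose that $b\neq0$ and that $a+\R b$ meets $K^\circ$ at a point $p$. If
$W_x(a,b)$ vanished, \eqref{eq:W} would give $\ip bx=0$ and then
$0=W_x(p,b)=(1-\ip px)\,b$, which is false. This proves the first assertion.

By \eqref{eq:F} and \eqref{eq:euler},
$F(x)=\int_{\Sph}\int_{u^\perp}\chi_x(q,u)\rho(u)\,dq\,du$. For fixed $a\in e^\perp$,
the map $b\mapsto W_x(a,b)=b+\ip bx\,a$ is a translation of each of the two
hyperplanes of $Y$, so it preserves $db$. Using Lemma \ref{lem:chart}, this
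substitution and Lemma \ref{lem:shear} in turn, we find
\begin{align*}
  F(x)&=\int_{e^\perp}\int_Y\chi_x(a,b)\,\rho(b)\,db\,da\\
      &=\int_{e^\perp}\int_Y\chi_x\big(a,W_x(a,b)\big)\,\rho(W_x(a,b))\,db\,da\\
      &=\int_{e^\perp}\int_Y\chi_0(a,b)\,\rho(W_x(a,b))\,db\,da .
\end{align*}
By \eqref{eq:W}, Lemma \ref{lem:chart} also applies to $G=\chi_0\cdot(\rho\circ W_x)$,
taken to be zero where $\chi_0=0$. It turns the last integral into the stated one.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%
\section{First variation under translations}\label{sec:variation}
%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{th:variation}]
The integral in Proposition \ref{prop:main} runs over a fixed compact set of pairs
$(u,q)$, on which $W_x$ does not vanish for any $x\in\inter K$. We may therefore
differentiate under the integral sign any number of times, and $F$ is smooth. By
\eqref{eq:euler},
\begin{align*}
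  \left.\frac d{dt}\right|_{t=0}\rho(W_{tv}(q,u))
  &=\big\langle\nabla\rho(u),\ \ip uv\,q-\ip qv\,u\big\rangle\\
  &=\big\langle(n+1)\rho(u)\,q+\ip{\nabla\rho(u)}q\,u,\ v\big\rangle .
\end{align*}
Integrating and comparing with \eqref{eq:C}, we obtain
\[
  \left.\frac d{dt}\right|_{t=0}F(tv)=(n+1)\ip{\CC_B(K^*)}v ,
\]
which is the required formula after division by $\eps_{n-1}$. Since $F$ is
differentiable and strictly convex, the origin is its minimizer if and only if this
derivative vanishes for every $v$.
\end{proof}

\end{document}
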